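\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\FV}{\mathit{FV}}
\newcommand{\nf}{\mathit{nf}}
\newcommand{\val}{\mathit{val}}
\newcommand{\flag}{\mathit{flag}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\rb}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[2]{\langle #1,#2\rangle}
\newcommand{\To}{\Rightarrow}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}

\title{Weights and Unsafe IO Grammars:\\
Linear-Time Normalisation and Context-Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher-order grammars come in two kinds, IO and OI, according to whether a
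nondeterministic choice is made before or after it is copied. Under the
restriction called safety, both kinds generate only context-sensitive
languages. Without safety, this was recently shown to fail for OI. We settle the
IO case: every IO language, of any order, is in deterministic linear space and
in NP. We also prove that every function on trees definable in the simply typed
lambda-calculus can be computed in time linear in the size of its input plus the
size of its output. Both results are obtained by adapting the weights that
Baillot, Coppola and Dal Lago used to bound optimal reduction.
\end{abstract}

\section{Introduction}

\paragraph{Background and Motivations.}
In a higher-order grammar, nonterminals stand for simply typed functionals
instead of words~\cite{Damm}. Since a functional may copy its arguments, there
are two ways of reading such a grammar~\cite{KS}:
\begin{enumerate}
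\item \emph{Inside-out} (IO): all copies of an argument make the same choices.
One picks a parse tree, interprets it as a lambda-term, and normalises. These
are the grammars of Montague semantics, and their languages are the ranges of
simply typed tree transducers.
\item \emph{Outside-in} (OI): each copy makes its own choices. These are the
nondeterministic recursion schemes, or collapsible pushdown automata.
\end{enumerate}
A long-standing question is whether higher-order languages are
context-sensitive, that is, recognisable in nondeterministic linear space.

The answer is positive for \emph{safe} grammars, in which, roughly, no argument
has a free variable of order lower than its own. This was proved by
Maneth~\cite{Maneth} for IO and by Inaba and Maneth~\cite{IM} for OI; see
also~\cite{EIM}. Maneth showed in addition that the corresponding deterministic
transducers run in time linear in input plus output. These proofs work on a
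composition of first-order transducers, and it is safety that provides such a
decomposition.

For unsafe grammars the question stayed open (see e.g.~\cite{Parys20}).
Kobayashi, Inaba and Tsukada~\cite{KIT} answered it positively for OI tree
grammars of order 2 and word grammars of order 3. A positive answer at all
orders would have covered IO too, because unsafe IO languages are
OI~\cite{KS}. A recent preprint~\cite{NonCS} shows, however, that some unsafe OI
word languages are \emph{not} context-sensitive.

This leaves the IO case, which is the subject of this paper. Membership is known
to be polynomial for almost linear grammars, which copy only at base
type~\cite{Kanazawa}. For arbitrary IO grammars it is decidable~\cite{Salvati,KS}.
To our knowledge, the only bounds available there are towers of exponentials in
the size of the input, of height growing with the order of the grammar.

\paragraph{Weights and Output Size.}
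Our starting point is the analysis of sharing graphs by Baillot, Coppola and
Dal Lago~\cite{BCD}, which builds on~\cite{DalLago}. They give a graph a
\emph{weight}, the number of copies of nodes that normalisation has yet to make.
An annihilation step shrinks the graph and keeps the weight, while a copying step
pays for its new nodes out of the weight. A single bound on the weight then
controls both time and space. They obtain that bound from light logics, by
counting persistent paths.

We want to obtain it from the size of the \emph{result}. In general this is
impossible, since a computation can waste its copies in two ways:
\begin{itemize}
\item it can erase them;
\item it can copy terms, such as the identity, which leave no trace in the result.
\end{itemize}
We show that a finite amount of specialisation removes both kinds of waste, at
every order. Afterwards every copy contributes to the result, and no paths need
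to be computed: the copying still to be done is read off the number of fans and
constants in the current term. The accounting of~\cite{BCD} then applies to an
abstract machine, provided that the size of whatever it copies is kept
proportional to the progress made by copying it.

Several ingredients have precedents. Intersection types are used to remove
useless arguments in~\cite{KIT,AK}, and~\cite{KIT} also removes unproductive
functions of low order. Parys~\cite{Parys16} flags arguments as productive or
not, and bounds the size of a normal form from below by counting duplications of
productive ones. Our types go further in recording the unproductive
\emph{term itself}, which lets us compute the normal form as well as estimate
its size. The machine is Krivine's~\cite{Krivine}, with the usual shortening of
chains of variables~\cite{FGSW} extended to chains of linear terms.

\paragraph{Contributions.}
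For a fixed IO grammar of any order, safe or not, we prove the following.
\begin{itemize}
\item The tree denoted by a parse tree can be computed in time, and also in
space, linear in the sum of their sizes (Theorem~\ref{th:eval}).
\item Every tree of the language has a parse tree of linear size
(Theorem~\ref{th:short}).
\item The language is in $\mathrm{DSPACE}(n)\cap\mathrm{NP}$, and is therefore
context-sensitive (Theorem~\ref{th:cs}). Membership is in NP also for grammars
generating lambda-terms of higher type (Corollary~\ref{cor:terms}).
\end{itemize}
The only facts about lambda-calculus that we assume are confluence, strong
normalisation and the subformula property of simply typed terms, together with
the existence of long normal forms.

\section{Grammars and Transducers}

Simple types are generated by $\sigma::=o\mid\sigma\to\sigma$. We fix a finite
ranked alphabet, and see a letter of rank $r$ as a constant of type
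$o\to\cdots\to o\to o$ with $r$ arguments. All terms are simply typed. A
\emph{closed} term has no free variables, but may contain constants. We write
$\nf(t)$ for the $\beta$-normal form of $t$, and $|t|$ for the number of nodes in
its syntax tree.

The closed normal terms of type $o$ are the \emph{trees}; $\#T$ is the number of
letters in the tree $T$. A word is a tree made of unary letters and an end
marker, so all results on trees apply to words.

\begin{definition}[IO Grammars]
An \emph{IO grammar} $G$ is given by:
\begin{itemize}
\item finitely many \emph{sorts} $A$, each with a type $\sigma_A$, including a
start sort of type $o$;
\item finitely many \emph{productions} $p:A\to A_1\cdots A_m$, each with a term
$t_p$ of type $\sigma_A$ whose free variables are among
$x_1:\sigma_{A_1},\ldots,x_m:\sigma_{A_m}$.
\end{itemize}
If $D_1,\ldots,D_m$ are \emph{parse trees} of sorts $A_1,\ldots,A_m$, then
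$D=p(D_1,\ldots,D_m)$ is a parse tree of sort $A$. It is interpreted by the
closed term
\[
h(D)=(\lambda x_1\ldots x_m.t_p)\,h(D_1)\cdots h(D_m).
\]
For $D$ of the start sort, $\val(D)$ is the tree $\nf(h(D))$. The set of all
these trees is the \emph{language} $L(G)$.
\end{definition}

We write $|D|$ for the number of nodes of $D$. Throughout the paper $G$ is fixed,
and the constants hidden in $O(\cdot)$ depend on $G$ alone.

The map $\val$ can also be seen as a tree transducer. Every function definable on
Church-encoded trees has this form, even if the base type of the input is
instantiated. Indeed, give each input letter $\delta$ the term
$\lambda\vec c.\,c_\delta\,(x_1\vec c\,)\cdots(x_m\vec c\,)$, and let one start
production apply the defining term to $x_1$ and to the output letters.

Our running example has a start sort $S$, a sort $N$ of type
$(o\to o)\to o\to o$, and four productions:
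\[
\begin{array}{llll}
\mathit{two}:N\to\varepsilon, & \lambda fz.f(fz); &
\mathit{sq}:N\to N, & \lambda f.x_1(x_1f);\\
\mathit{go}:S\to N, & x_1\,\mathsf a\,\mathsf b; &
\mathit{idle}:S\to N, & x_1\,(\lambda z.z)\,\mathsf b.
\end{array}
\]
The parse tree $\mathit{sq}^m(\mathit{two})$ denotes the numeral $2^{2^m}$. Under
$\mathit{go}$ it yields a word of doubly exponential length. Under
$\mathit{idle}$ it yields the single letter $\mathsf b$, which leftmost reduction
needs doubly exponentially many steps to find.

\section{Weights}\label{sect:weights}

A \emph{$\lambda I$-term} is a term in which every abstraction binds at least one
occurrence. An \emph{argument} of a term is a subterm occurring as the right-hand
side of an application.

\begin{definition}[Weight]
The \emph{weight} of a $\lambda I$-term is defined by $w(x)=0$, $w(a)=2$ for a
constant $a$, and
\[
w(\lambda x.u)=w(u),\qquad w(uv)=w(u)+w(v)+|\FV(u)\cap\FV(v)|.
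\]
A $\lambda I$-term is \emph{small} if it is closed and has weight at most $1$. It
is \emph{tight} if none of its arguments is small.
\end{definition}

Thus $w(u)$ is the number of fans in the sharing graph of $u$, plus twice the
number of constants. A subterm never weighs more than the whole term, small
terms contain no constants, and a tree $T$ has weight $2\#T$. Our weight grows
during reduction. The counterpart of the decreasing weight of~\cite{BCD} is the
difference $w(\nf(u))-w(u)$.

\begin{lemma}[Monotonicity]\label{lem:mono}
If $u$ is tight and $u\to_\beta u'$, then $u'$ is tight, $\FV(u')=\FV(u)$ and
$w(u')\geq w(u)$. If moreover $w(u)=0$, then $w(u')=0$ and $|u'|<|u|$.
\end{lemma}
\begin{proof}
Put $\mu(r)=w(r)+|\FV(r)|$. By induction on the $\lambda I$-term $r$, $\mu(r)$ is
twice the number of constant occurrences, plus the number of variable
occurrences, minus the number of abstractions.

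Let the redex be $(\lambda x.p)q$, with $k\geq1$ occurrences of $x$ in $p$.
Consider a subterm $r$ of $u$ containing the redex, and its reduct $r'$. Since
$k\geq 1$, they have the same free variables. In particular $u'$ is a
$\lambda I$-term. Counting symbols gives
\[
w(r')-w(r)=\mu(r')-\mu(r)=(k-1)(\mu(q)-1).
\]
As $q$ is not small, $\mu(q)\geq1$, and so $w(r')\geq w(r)$.

An argument of $u'$ is of one of the following kinds:
\begin{itemize}
\item An unchanged argument of $u$, possibly inside a copy of $q$.
\item A reduct $r'$ as above, where $r$ is an argument of $u$. It has the free
variables of $r$ and at least its weight.
\item A term $r\{q/x\}$, where $r$ is an argument of $p$ and $x\in\FV(r)$. It has
all the free variables of $q$ and at least its weight.
\end{itemize}
None of these is small. Finally, if $w(u)=0$ then $k=1$, so the step keeps the
weight and decreases the size.
\end{proof}

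In particular, a tight term with normal form a tree $T$ has weight at most
$2\#T$. The terms that tightness forbids as arguments are few:

\begin{lemma}[Finiteness]\label{lem:finite}
Each type $\sigma$ has finitely many small normal terms, and they can be listed
effectively.
\end{lemma}
\begin{proof}
Let $\|\tau\|$ be the number of arrows in $\tau$, let $\sigma_x$ be the type of
$x$, and let $K=\|\sigma\|$. By the subformula property, $\|\sigma_x\|\leq K$ for
every variable $x$ of a small normal term of type $\sigma$. We claim that for
each of its subterms $u:\tau$, the number $\nu(u)$ of abstractions and
applications satisfies
\[
\nu(u)\leq\|\tau\|+\sum_{x\in\FV(u)}\|\sigma_x\|+K\,w(u).
\]
For $u=\lambda x.u'$ with $u':\tau'$, this follows from the induction hypothesis
and $\|\tau\|=1+\|\sigma_x\|+\|\tau'\|$. For $u=x\,u_1\cdots u_m$ with
$u_i:\tau_i$, we have $m+\sum_i\|\tau_i\|\leq\|\sigma_x\|$, whence
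\[
\nu(u)\leq\|\sigma_x\|+\sum_i\sum_{y\in\FV(u_i)}\|\sigma_y\|+K\sum_i w(u_i).
\]
Each repetition of a variable in the list $\{x\},\FV(u_1),\ldots,\FV(u_m)$ adds at
most $K$ to this bound, and adds exactly $1$ to $w(u)-\sum_iw(u_i)$. The claim
follows. For the whole term it gives $\nu\leq2K$.
\end{proof}

\section{A Type Assignment System}\label{sect:types}

We now translate arbitrary terms into tight ones. A function is specialised
according to the ways in which it uses its argument. An unused argument
disappears, and a small one is written into the type and inlined.

\begin{definition}[Refinements and Modes]
By induction on $\sigma$ we define the \emph{refinements} $\alpha$ of $\sigma$,
each with a simple type $\overline\alpha$, and the \emph{modes} of $\sigma$:
\begin{itemize}
\item A mode of $\sigma$ is a pair $(\alpha,f)$, where $\alpha$ is a refinement of
$\sigma$ and $f$ is either the symbol $*$ or a small tight normal term $\ell$ of
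type $\overline\alpha$. In the first case the mode is \emph{starred}.
\item The only refinement of $o$ is $o$, and $\overline o=o$.
\item A refinement of $\sigma\to\tau$ is an expression $X\to\rho$, where $X$ is a
set of modes of $\sigma$ and $\rho$ is a refinement of $\tau$. If the starred
modes of $X$ are $(\alpha_1,*),\ldots,(\alpha_k,*)$, in some fixed order, then
$\overline{X\to\rho}=\overline{\alpha_1}\to\cdots\to\overline{\alpha_k}\to\overline\rho$.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:finite}, every type has finitely many refinements and modes.
Let $\flag(v)$ be $v$ if $v$ is small, and $*$ otherwise.

A judgement has the form $\Gamma\vdash t:\rho\To u$, where $\rho$ refines the type
of $t$, and $u$ is called the \emph{translation}. Here $\Gamma$ is a set of pairs
$x:b$, with $b$ a mode of the type of $x$, and $x:X$ abbreviates
$\{x:b\mid b\in X\}$. Translations use variables $x_\alpha$ of type
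$\overline\alpha$. The rules are in Figure~\ref{fig:rules}. There is no
weakening, so $\Gamma$ mentions only free variables of $t$. A closed term $s$
\emph{has mode} $(\alpha,f)$ if $\emptyset\vdash s:\alpha\To v$ for some $v$ with
$\flag(v)=f$.

\begin{figure}[t]
\[
\frac{}{x:(\alpha,*)\vdash x:\alpha\To x_\alpha}
\qquad\qquad
\frac{}{x:(\alpha,\ell)\vdash x:\alpha\To\ell}
\]
\[
\frac{}{\emptyset\vdash a:\{(o,*)\}\to\cdots\to\{(o,*)\}\to o\To a}
\]
\[
\frac{\Gamma\cup(x:X)\vdash t:\rho\To u\qquad x\text{ does not occur in }\Gamma}
{\Gamma\vdash\lambda x.t:X\to\rho\To\lambda x_{\alpha_1}\ldots x_{\alpha_k}.u}
\;(\mathit{abs})
\]
\[
\frac{\begin{array}{c}
\Gamma\vdash t:X\to\rho\To u\\
\Gamma_b\vdash s:\alpha\To v_b\text{ and }\flag(v_b)=f,
\text{ for each }b=(\alpha,f)\in X
\end{array}}
{\Gamma\cup\bigcup_{b\in X}\Gamma_b\vdash ts:\rho\To
\nf(u\,v_{(\alpha_1,*)}\cdots v_{(\alpha_k,*)})}
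\;(\mathit{app})
\]
\caption{Typing rules. The starred modes of $X$ are
$(\alpha_1,*),\ldots,(\alpha_k,*)$.}\label{fig:rules}
\end{figure}

In the running example, take $I=\lambda z.z$ and $\alpha=\{(o,*)\}\to o$. At the
refinement $\{(\alpha,*)\}\to\alpha$, the term $t_{\mathit{two}}$ is translated
into itself. At $\rho=\{(\alpha,I)\}\to\alpha$ it is translated into $I$. Under the
assumption $x_1:(\rho,I)$, the term $t_{\mathit{sq}}$ is again translated into $I$
at $\rho$, and $t_{\mathit{idle}}$ is translated into $\mathsf b$.

\begin{lemma}\label{lem:shape}
If $\Gamma\vdash t:\rho\To u$, then $u$ is a tight normal term of type
$\overline\rho$, and $\FV(u)=\{x_\alpha\mid x:(\alpha,*)\in\Gamma\}$. In rule
$(\mathit{app})$, the translation in the conclusion weighs at least as much as
$u$ and as each $v_{(\alpha_i,*)}$.
\end{lemma}
\begin{proof}
We argue by induction on the typing; the axioms are immediate. In
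$(\mathit{abs})$ every $x_{\alpha_i}$ occurs in $u$, so we obtain a
$\lambda I$-term with the same arguments as $u$. In $(\mathit{app})$ the term
$u\,v_{(\alpha_1,*)}\cdots v_{(\alpha_k,*)}$ is tight, because its new arguments
have flag $*$. It has the required free variables, because for unstarred $b$ the
term $v_b$ is closed and so $\Gamma_b$ contains no starred mode. Now apply
Lemma~\ref{lem:mono}.
\end{proof}

\subsection{Soundness}

\begin{proposition}[Soundness]\label{prop:sound}
If $t$ is closed and $\emptyset\vdash t:o\To u$, then $u=\nf(t)$.
\end{proposition}
\begin{proof}
For a refinement $\alpha$ of $\sigma$, define a relation $\approx_\alpha$ between
closed terms of types $\sigma$ and $\overline\alpha$:
\begin{itemize}
\item $t\approx_o u$ iff $t=_\beta u$.
\item $t\approx_{X\to\rho}u$ iff $ts\approx_\rho u\,v_1\cdots v_k$ whenever
$s\approx_{\alpha_i}v_i$ for each starred $(\alpha_i,*)\in X$, and
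$s\approx_\alpha\ell$ for each unstarred $(\alpha,\ell)\in X$.
\end{itemize}
By induction on types, these relations are closed under $\beta$-conversion on
either side.

Suppose that $\Gamma\vdash t:\rho\To u$. Let $\theta$ and $\theta'$ be closing
substitutions for $t$ and $u$ such that $\theta(x)\approx_\alpha\theta'(x_\alpha)$
for each $x:(\alpha,*)$ in $\Gamma$, and $\theta(x)\approx_\alpha\ell$ for each
$x:(\alpha,\ell)$ in $\Gamma$. We show $t\theta\approx_\rho u\theta'$ by induction
on the typing:
\begin{itemize}
\item For variables this is the assumption. For constants it holds because
$=_\beta$ is a congruence.
\item For $(\mathit{abs})$, take $s,v_1,\ldots,v_k$ as in the definition of
$\approx_{X\to\rho}$. Extend $\theta$ by $x\mapsto s$ and $\theta'$ by
$x_{\alpha_i}\mapsto v_i$, apply the induction hypothesis, and $\beta$-expand.
\item For $(\mathit{app})$, the induction hypothesis gives
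$t\theta\approx_{X\to\rho}u\theta'$, and $s\theta\approx_\alpha v_b\theta'$ for each
$b=(\alpha,f)\in X$. If $f=\ell$, then $v_b\theta'=\ell$. The definition of
$\approx_{X\to\rho}$ thus applies, and gives the result up to $\beta$-conversion.
\end{itemize}
For closed $t$ of type $o$ we obtain $t=_\beta u$, and $u$ is normal.
\end{proof}

\subsection{Completeness}

\begin{lemma}[Anti-Substitution]\label{lem:anti}
Let $s$ be closed and $\Gamma\vdash t\{s/x\}:\rho\To u$. Then
$\Gamma\cup(x:X)\vdash t:\rho\To u'$ for some $u'$ and some set $X$ of modes that
$s$ has, where
\begin{enumerate}
\item either $X$ contains no starred mode and $u'=u$,
\item or $X$ contains a starred mode and $w(u)\geq2$.
\end{enumerate}
In both cases $\flag(u')=\flag(u)$.
\end{lemma}
\begin{proof}
The last claim follows from the rest: in case 2 the term $u'$ is open by
Lemma~\ref{lem:shape}, so both flags are $*$. We proceed by induction on $t$.
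\begin{itemize}
\item If $t=x$, then $\Gamma$ is empty and $u$ is closed. Take
$X=\{(\rho,\flag(u))\}$ and the corresponding axiom. We are in case 1 if $u$ is
small, and in case 2 otherwise.
\item If $t$ is another variable or a constant, take $X=\emptyset$.
\item If $t$ is an abstraction, apply the induction hypothesis to the premise and
then $(\mathit{abs})$, which does not change weights.
\item If $t$ is an application, apply the induction hypothesis to every premise,
and let $X$ be the union of the sets obtained. The flags are unchanged, so
$(\mathit{app})$ applies again. If all premises are in case 1, so is the
conclusion. Otherwise some premise is in case 2. Its original translation has
weight at least $2$, so it is the function or an argument with flag $*$. Then
$w(u)\geq2$ by Lemma~\ref{lem:shape}.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}[Completeness]\label{prop:complete}
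Every closed term of type $o$ has mode $(o,*)$.
\end{proposition}
\begin{proof}
Any translation of such a term is a tree, hence has flag $*$. So it suffices to
find a typing. We use lexicographic induction on the length of the longest
reduction and on the size.

If the term is $a\,s_1\cdots s_r$, then each $s_i$ has mode $(o,*)$, and we apply
$(\mathit{app})$ $r$ times.

Otherwise it is $(\lambda x.t)\,s\,s_1\cdots s_m$, and $t\{s/x\}\,s_1\cdots s_m$ has
a typing. That typing consists of a judgement $\emptyset\vdash t\{s/x\}:\rho\To u$
followed by $m$ instances of $(\mathit{app})$. By Lemma~\ref{lem:anti},
$(\mathit{abs})$ and $(\mathit{app})$, the term $(\lambda x.t)s$ has some
translation at $\rho$. The same $m$ instances can follow, since $(\mathit{app})$
puts no condition on the translation of the function.
\end{proof}

\section{Closures}\label{sect:closures}

Translating the whole of $h(D)$ would amount to normalising it. We therefore
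translate only the productions, once and for all, and keep the pieces apart.

\begin{definition}[Closures]
A \emph{code} is a tight normal term which is not small. A \emph{closure} is a
pair $c=\cl uE$, where $u$ is a code and $E$ maps each variable of
$\FV(u)=\{y_1,\ldots,y_k\}$ to a closure whose code has the type of that
variable. Its \emph{read-back}, \emph{weight} and \emph{size} are
\[
\rb c=(\lambda y_1\ldots y_k.u)\,\rb{E(y_1)}\cdots\rb{E(y_k)},
\]
\[
W(c)=w(u)+\sum_iW(E(y_i)),\qquad S(c)=|u|+\sum_iS(E(y_i)).
\]
\end{definition}

A closure is thus a finite tree labelled by codes, which we take up to renaming
of variables. Its leaves carry closed codes, which have weight at least $2$.
Consequently $W(c)\geq2$, and $\rb c$ is a closed tight term of weight $W(c)$.

\subsection{From Parse Trees to Closures}

A \emph{clause} of a production $p$ is a derivable judgement
\[
(x_1:X_1)\cup\cdots\cup(x_m:X_m)\vdash t_p:\rho\To u.
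\]
Every term has finitely many typings, as an induction on the term shows. So there
are finitely many clauses, and they can be computed from $G$. Let $M(D)$ be the
set of modes that $h(D)$ has. The clause above \emph{fits}
$D=p(D_1,\ldots,D_m)$ if $X_i\subseteq M(D_i)$ for all $i$. Its \emph{mode} is
$(\rho,\flag(u))$.

\begin{lemma}\label{lem:modes}
$M(D)$ is the set of modes of the clauses that fit $D$. In particular it depends
only on $p$ and $M(D_1),\ldots,M(D_m)$.
\end{lemma}
\begin{proof}
A typing $\emptyset\vdash h(D):\rho\To v$ consists of a clause, $m$ instances of
$(\mathit{abs})$ and $m$ instances of $(\mathit{app})$. The argument premises of the
latter say exactly that the clause fits $D$. The term $v$ is obtained by
replacing each free variable $(x_i)_\alpha$ of $u$ by a translation of $h(D_i)$ at
$\alpha$ with flag $*$, and normalising. If $u$ is closed, then $v=u$. Otherwise
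one of the premises supplies a closed term with flag $*$, so $w(v)\geq2$ by
Lemma~\ref{lem:shape}. Either way $\flag(v)=\flag(u)$.
\end{proof}

Fix an order on clauses. For $(\rho,*)\in M(D)$, take the first clause of mode
$(\rho,*)$ that fits $D$. Its translation $u$ is a code, and we put
\[
C(D,\rho)=\cl uE,\qquad\text{where }E((x_i)_\alpha)=C(D_i,\alpha).
\]
The root of this closure is said to \emph{lie over} the root of $D$, and so on
recursively. Many nodes of the closure, or none, may lie over a given node of $D$.

\begin{proposition}\label{prop:closure}
Let $D$ have the start sort. Then $C(D,o)$ is defined, its read-back has normal
form $\val(D)$, and its weight is at most $2\#\val(D)$.
\end{proposition}
\begin{proof}
It is defined by Proposition~\ref{prop:complete}. The description of typings in
the proof of Lemma~\ref{lem:modes} gives, by induction on $D$,
\[
\emptyset\vdash h(D):\rho\To\nf(\rb{C(D,\rho)})
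\qquad\text{for all }(\rho,*)\in M(D).
\]
The translations supplied by the induction hypothesis do have flag $*$, since by
Lemma~\ref{lem:mono} they weigh at least $2$. The claim on the normal form now
follows from Proposition~\ref{prop:sound}, and the one on the weight from
Lemma~\ref{lem:mono}.
\end{proof}

\subsection{Compact Closures}

Weight bounds the number of nodes of a closure, with one exception. A
\emph{wrapper} is a code of weight $0$ with exactly one free variable; we use the
same name for a node labelled by such a code. A closure is \emph{compact} if no
wrapper has a wrapper as its child.

\begin{lemma}\label{lem:count}
A closure $c$ has at most $W(c)$ nodes that are not wrappers. If it is compact,
it has at most $2W(c)$ nodes.
\end{lemma}
\begin{proof}
Suppose there are $l$ leaves, and $m$ nodes with one child that are not wrappers.
Then $W(c)\geq2l+m$, and fewer than $l$ nodes have several children. This proves
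the first claim. In a compact closure, sending a wrapper to its child is an
injection into the other nodes.
\end{proof}

Let $u$ and $u'$ be wrappers, where $u'$ has the type of the free variable $y$ of
$u$. Their \emph{composite} is $u\circ u'=\nf(u\{u'/y\})$. By Lemma~\ref{lem:mono}
applied to $(\lambda y.u)u'$, it is a wrapper, and as $y$ occurs once its size is
at most $|u|+|u'|$. Define
\[
[u,E]=
\begin{cases}
\cl{u\circ u'}{E'}&\text{if $u$ is a wrapper with variable $y$,
$E(y)=\cl{u'}{E'}$,}\\
&\text{and $u'$ is a wrapper;}\\
\cl uE&\text{otherwise.}
\end{cases}
\]
Compared with $\cl uE$, the closure $[u,E]$ has the same weight, no greater size
and a $\beta$-equal read-back. It is compact whenever the closures in $E$ are.

Composition does not produce unboundedly many codes. Let $\TT$ consist of the
types of the subterms of translations of clauses, together with their
subformulas. Let $\UU$ be the set of all subterms of
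\begin{itemize}
\item the translations of clauses, and
\item the wrappers whose type, and the type of whose variable, are in $\TT$.
\end{itemize}
If $u$ is a wrapper with variable $y$, then $\lambda y.u$ is small. Hence $\UU$ is
finite up to renaming, by Lemma~\ref{lem:finite}. By the subformula property all
members of $\UU$, including variables, have types in $\TT$. So $\UU$ is closed
under composition of wrappers, as well as under subterms.

From now on all codes are in $\UU$, and $\kappa$ is the largest size of a term in
$\UU$. Lemma~\ref{lem:count} and $W(c)\geq2$ give, for every compact closure $c$,
\begin{equation}\label{eq:size}
S(c)\leq2\kappa\,W(c)\leq4\kappa\,(W(c)-1).
\end{equation}

\section{Complexity}\label{sect:complexity}

A \emph{task} is a triple $(u,E,\pi)$, where $u\in\UU$, $E$ maps $\FV(u)$ to compact
closures, and $\pi$ is a list of compact closures. Its read-back is obtained by
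abstracting the free variables of $u$, and applying the result to the read-backs
of the closures in $E$ and then of those in $\pi$. We require it to have type $o$.

The machine holds a list of tasks. Each step rewrites the first task, and the
machine stops when the list is empty:
\[
\begin{array}{lcll}
(\lambda y.u,\;E,\;c\,\pi)&\longrightarrow&(u,\;E\cup\{y\mapsto c\},\;\pi)\\
(y,\;\{y\mapsto\cl uE\},\;\pi)&\longrightarrow&(u,\;E,\;\pi)\\
(uv,\;E,\;\pi)&\longrightarrow&(u,\;E|_{\FV(u)},\;[v,E|_{\FV(v)}]\,\pi)\\
(a,\;\emptyset,\;\cl{u_1}{E_1}\cdots\cl{u_r}{E_r})&\longrightarrow&
(u_1,E_1,\varepsilon)\cdots(u_r,E_r,\varepsilon),&\text{printing }a.
\end{array}
\]
The right-hand sides are tasks: in the first rule $y$ is free in $u$, and in the
third $v$ is a code because $uv$ is tight. By typing, some rule applies to every
task.

The weight of a task is $w(u)$ plus the weights of the closures in $E$ and $\pi$.
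Its size is $|u|$ plus their sizes. The weight $W$ of a machine state is the sum
of the weights of its tasks, plus twice the number of letters already printed.
Its size $S$ is the sum of the sizes of its tasks.

\begin{lemma}\label{lem:step}
At every step, the variations of weight and size satisfy
$\Delta S\leq4\kappa\,\Delta W-1$.
\end{lemma}
\begin{proof}
In the rules for abstractions, variables and constants, $\Delta W=0$ and
$\Delta S=-1$.

In the rule for applications, let $Z=\FV(u)\cap\FV(v)$. The application node
disappears, together with its contribution $|Z|$ to the weight. Each closure
$E(z)$ with $z\in Z$ is now counted twice. Therefore
\[
\Delta W=\sum_{z\in Z}\big(W(E(z))-1\big),\qquad
\Delta S\leq-1+\sum_{z\in Z}S(E(z)),
\]
and (\ref{eq:size}) gives the inequality.
\end{proof}

As in~\cite{BCD}, one inequality now bounds both the length of the computation
and the size of its states.

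\begin{proposition}\label{prop:run}
Let $c=\cl uE$ be a compact closure of type $o$, let $T=\nf(\rb c)$ and $n=\#T$.
Started on $(u,E,\varepsilon)$, the machine prints $T$ in prefix notation and
stops within $8\kappa n$ steps. All its states have size at most $8\kappa n$.
\end{proposition}
\begin{proof}
The first three rules preserve the read-back of a task up to $\beta$-conversion.
The last one prints the root of its normal form and creates one task for each
immediate subtree. Hence, at all times, $T$ in prefix notation consists of the
printed letters followed by the normal forms of the read-backs of the tasks.

The read-back of a task is tight and has the weight of the task. By
Lemma~\ref{lem:mono}, this weight is at most twice the number of letters in its
normal form. Summing over tasks, every state has weight at most $2n$.

Let $W_j$ and $S_j$ be the weight and size after $j$ steps. By
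Lemma~\ref{lem:step}, and since $S_0\leq2\kappa W_0$,
\[
j+S_j\;\leq\;S_0+4\kappa(W_j-W_0)\;\leq\;4\kappa W_j\;\leq\;8\kappa n.
\]
So the machine stops within $8\kappa n$ steps. It then has no task left, and has
printed $T$.
\end{proof}

\begin{theorem}[Linear Evaluation]\label{th:eval}
For every IO grammar, the tree $T=\val(D)$ can be computed from $D$
\begin{enumerate}
\item in time $O(|D|+\#T)$ on a random access machine;
\item in space $O(|D|+\#T)$, and simultaneously in time polynomial in $|D|+\#T$,
on a deterministic Turing machine.
\end{enumerate}
\end{theorem}
\begin{proof}
The clauses, the set $\UU$ and the composition of wrappers are finite tables
depending only on $G$. Let $n=\#T$.

For part 1, store a closure as an immutable record, holding a member of $\UU$ and
a bounded number of pointers. Process $D$ bottom-up. At the root of a subtree
$D'$, compute $M(D')$ by Lemma~\ref{lem:modes}. For each $(\rho,*)\in M(D')$, build
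$C(D',\rho)$ with $[u,E]$ in place of $\cl uE$. This takes constant time per node,
since closures are shared by pointers. At the root we get a compact closure whose
read-back has normal form $T$, by Proposition~\ref{prop:closure}. Each machine
step takes constant time, and Proposition~\ref{prop:run} applies.

For part 2 we must do without pointers, which would cost a logarithmic factor. We
write closures unshared, in prefix notation over the finite alphabet $\UU$. First
annotate each node of $D$ with its set of modes. Then traverse $C(D,o)$ depth
first, without storing it. A path from its root lies over a path from the root of
$D$, one node over each node. So the stack of the traversal can be kept as a
bounded annotation on the nodes of $D$.

The traversal lists the codes in prefix order, where the wrappers of a chain are
consecutive. Compose each maximal chain in the finite control, and write down only
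its composite. The result is a compact closure of the same weight, with a
$\beta$-equal read-back. By Proposition~\ref{prop:closure} and
Lemma~\ref{lem:count} it has at most $4n$ nodes. The traversal takes polynomial
time, because $C(D,o)$ has at most $n$ leaves and height at most $|D|$.

Finally run the machine on this representation. By Proposition~\ref{prop:run}
there are $O(n)$ steps, and each state is a string of length $O(n)$. A step moves
or copies a bounded number of substrings, which takes linear space and polynomial
time.
\end{proof}

The theorem can be restated without grammars.

\begin{corollary}\label{cor:norm}
Fix a finite set $V$ of typed variables and a finite set of types. Closed terms
$t$ of type $o$, written with variables from $V$ and having all the types of their
subterms in the given set, can be normalised in time $O(|t|+|\nf(t)|)$.
\end{corollary}
\begin{proof}
Take one sort for each pair of a set $\vec y\subseteq V$ of free variables and an
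allowed type $\tau$. Its type is that of $\lambda\vec y.s$ for $s:\tau$. There are
finitely many ways of forming a variable, a constant, an abstraction or an
application at given sorts, and we make each of them a production. For instance,
an application with free variables $\vec y=\vec y_1\cup\vec y_2$ gets the term
$\lambda\vec y.\,x_1\vec y_1(x_2\vec y_2)$. The syntax tree of $t$, relabelled in one
bottom-up pass, is then a parse tree $D$ with $h(D)=_\beta t$.
\end{proof}

Variables may be rebound, so the terms in the corollary can be arbitrarily large.
The restriction to a finite $V$ is needed even for a polynomial bound, unless
$\mathrm P=\mathrm{PSPACE}$. Indeed, with Booleans of type $B=o\to o\to o$ and
quantifiers of type $(B\to B)\to B$, a quantified Boolean formula becomes a term
over a fixed set of types, whose one-letter normal form is its truth value.

\section{Context-Sensitivity}\label{sect:cs}

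To recognise $L(G)$ we still have to bound the parse trees that must be tried. The
weight does this too.

\begin{theorem}[Short Parse Trees]\label{th:short}
For every IO grammar $G$ there is a constant $d$ such that every $T\in L(G)$ is
$\val(D)$ for some $D$ with $|D|\leq d\cdot\#T$.
\end{theorem}
\begin{proof}
Let $D$ be a smallest parse tree with value $T$. Put $n=\#T$ and $C=C(D,o)$, and
write $D_q$ for the subtree of $D$ at a node $q$. The \emph{class} of a parse tree
is the pair of its sort and its set of modes. By Lemma~\ref{lem:modes}, replacing
$D_q$ by a tree of the same class changes neither the classes nor the chosen
clauses at the nodes outside $D_q$.

\emph{Mark} a node of $D$ if some node of $C$ that is not a wrapper lies over it.
By Proposition~\ref{prop:closure} and Lemma~\ref{lem:count}, at most $2n$ nodes
are marked. Call $q$ \emph{live} if $D_q$ contains a marked node, and \emph{dead}
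otherwise. Every node of $C$ has a leaf among its descendants, and leaves are not
wrappers. So nodes of $C$ lie only over live nodes, and the root of $D$ is live.

\emph{Dead subtrees are bounded.} If $q$ is dead, replacing $D_q$ by a tree of the
same class leaves $C$ unchanged, and hence also the value. By minimality, $D_q$ is
a smallest tree in its class. There are finitely many classes, so $|D_q|\leq d_0$
for a constant $d_0$.

\emph{Unmarked chains are bounded.} Let $q_1,\ldots,q_L$ be a downward path of live
unmarked nodes, each having exactly one live child. Every node of $C$ over $q_j$ is
a wrapper, and for $j<L$ its child lies over $q_{j+1}$. Let $R$ be the set of those
$\rho$ such that $C(D_{q_1},\rho)$ occurs in $C$ over $q_1$. For $\rho\in R$ and
$j\leq L$, this closure consists of $j-1$ wrappers above a closure
$C(D_{q_j},\varphi_j(\rho))$. Let $z_j(\rho)\in\UU$ be the composite of these
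wrappers, which is a variable when $j=1$. The \emph{profile} of $q_j$ is the class
of $D_{q_j}$ together with the two maps $\varphi_j$ and $z_j$. The number of
possible profiles is bounded by a constant $d_1$.

Suppose that $q_i$ and $q_j$ have the same profile, with $i<j$. Replace $D_{q_i}$ by
$D_{q_j}$. For each $\rho\in R$, the closure at the position of $q_1$ now consists
of wrappers with composite $z_i(\rho)=z_j(\rho)$, above
\[
C(D_{q_j},\varphi_i(\rho))=C(D_{q_j},\varphi_j(\rho)).
\]
Its read-back is therefore $\beta$-equal to the old one. The rest of $C$ is
unchanged, so by Proposition~\ref{prop:closure} the value is still $T$. This
contradicts minimality. Hence $L\leq d_1$.

\emph{Counting.} The live nodes form a tree whose leaves are marked. So at most
$4n$ of them are marked or have several live children. The others form at most
$4n$ paths of the kind just considered, since each maximal such path ends just
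above one of those nodes. There are thus at most $4n(d_1+1)$ live nodes. If
productions have at most $m$ children, then $|D|\leq4n(d_1+1)(1+md_0)$.
\end{proof}

\begin{theorem}[Context-Sensitivity]\label{th:cs}
Every IO language of trees or words is in $\mathrm{DSPACE}(n)$ and in
$\mathrm{NP}$. In particular, every IO word language is context-sensitive.
\end{theorem}
\begin{proof}
Given $T$ with $n$ letters, enumerate the parse trees $D$ of the start sort with
$|D|\leq dn$. In prefix notation they are strings of length $O(n)$. Run the Turing
machine of Theorem~\ref{th:eval} on each. Abandon a run as soon as it exceeds the
space or the time allowed by that theorem for an output of $n$ letters, and accept
if some run prints $T$. By Theorem~\ref{th:short} this decides membership, in
space $O(n)$. Guessing $D$ instead gives a nondeterministic polynomial-time
algorithm.
\end{proof}

The grammars of~\cite{Salvati,KS} are slightly more general than ours. Their start
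sort and their constants may have any type, and they generate $\eta$-long normal
terms. We write such a term as a tree, using letters $\mathsf{lam}$ and
$\mathsf{app}$ for abstraction and application. A constant is named by a new
nullary letter. A variable whose binder is under $k$ other binders is named
$\mathsf s^k\mathsf z$. This encoding increases the size at most quadratically.

\begin{corollary}\label{cor:terms}
The encoding of an IO language of lambda-terms is an IO language of trees. It is
therefore in $\mathrm{DSPACE}(n)$, and membership in the language of terms is in
$\mathrm{NP}$.
\end{corollary}
\begin{proof}
We use normalisation by evaluation~\cite{BS}. Let $\sigma'$ be $\sigma$ with $o$
replaced by $o\to o$. Define closed terms $\dn_\sigma:\sigma'\to o\to o$ and
$\up_\sigma:(o\to o)\to\sigma'$. At $o$ both are the identity, and
\begin{align*}
\dn_{\sigma\to\tau}\,f&=\lambda k.\,\mathsf{lam}\,
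\big(\dn_\tau\,(f\,(\up_\sigma\,(\lambda k'.k)))\,(\mathsf s\,k)\big),\\
\up_{\sigma\to\tau}\,g&=\lambda y.\,\up_\tau\,
\big(\lambda k.\,\mathsf{app}\,(g\,k)\,(\dn_\sigma\,y\,k)\big).
\end{align*}
Let $t:\sigma$ be a long normal term whose constants and free variables have been
given names. Write $\enc_k(t)$ for its encoding when placed under $k$ binders.
Obtain $t'$ from $t$ by priming all types, and replacing each constant or free
variable of type $\tau$ and name $N$ by $\up_\tau(\lambda k.N)$. Then
\[
\dn_\sigma\,t'\,(\mathsf s^k\mathsf z)=_\beta\enc_k(t).
\]
This follows by induction on $t$, using the first equation for an abstraction, and
the second once for each argument of a head symbol.

Now prime the types of the grammar and replace its constants in the same way. Add a
new start production with term $\dn_\sigma\,x_1\,\mathsf z$, where $\sigma$ is the
type of the old start sort. The transformation respects $\beta\eta$-equality, and
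$\beta\eta$-equal trees are identical. So the new grammar generates exactly the
encodings, and Theorem~\ref{th:cs} applies.
\end{proof}

\section{Conclusions}

Unsafe IO languages of all orders are deterministic context-sensitive and in NP,
and simply typed transducers run in time linear in input plus output. The bounds
of~\cite{Maneth} therefore do not depend on safety. Together with~\cite{IM}
and~\cite{NonCS}, this decides context-sensitivity for all four combinations of IO
or OI with safe or unsafe: it fails only for unsafe OI grammars. Our argument does
not extend to that case, because two copies of an OI argument may use disjoint
parts of it, so that copying need not increase the weight.

All our tables and constants can be computed from the grammar. By Statman's
theorem~\cite{Statman}, no uniform evaluation algorithm can depend elementarily on
the grammar. We have not determined whether every IO language is in P, or whether
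some are NP-complete.

\end{document}
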